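\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\psp}{\vspace{0.4cm}}
\begin{document}

\begin{center}{\Large\bf Central Simple Poisson Algebras Defined by\\ Locally-Finite Derivations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
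We solve the isomorphism problem, over an arbitrary field of characteristic $0$, for all central simple Poisson algebras given by Xu's bracket with locally-finite derivations. No further condition is imposed on the underlying algebra, the derivations or the coefficients. Over an algebraically closed field we also list the isomorphism classes. This extends and corrects a theorem of Su and Xu.
\end{abstract}

\section{Introduction}

Let $\A$ be a commutative associative algebra with an identity element. A Lie bracket on $\A$ makes it a {\it Poisson algebra} if every operator $\ad u=[u,\cdot]$ is a derivation of the product. We say that $\A$ is {\it central simple} if $0$ and $\A$ are the only ideals for both operations and the center of the bracket consists of the scalars. By Alahmadi and Alsulami [AA], the Lie algebra $[\A,\A]$ modulo scalars is then simple unless the bracket is zero. This is the property called central simplicity in [SX].

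The basic example is the polynomial algebra $\mathcal{W}_k$ in $p_1,q_1,\dots,p_k,q_k$ with $[p_i,q_j]=\delta_{ij}$ and $[p_i,p_j]=[q_i,q_j]=0$. Graded generalizations are due to Osborn [O] and to Osborn and Zhao [OZ]. Xu [X] found nongraded ones by the following construction (cf.\ [SX, (1.8)--(1.12)]). Suppose that the associative algebra $\A=\bigoplus_{g\in G}\A_g$ is graded by a torsion-free abelian group $G$ which carries a skew-symmetric $\Z$-bilinear form $\phi$ with scalar values. Let $\partial_1,\dots,\partial_{2\ell}$ be commuting derivations of degree $0$, and let $\xi_1,\dots,\xi_\ell\in\A_0$ satisfy
$$\partial_i(\xi_j)=\partial_{\ell+i}(\xi_j)=0\qquad\mbox{for }i\ne j.\eqno(1.1)$$
Then
$$[u,v]=\phi(g,g')uv+\sum_{i=1}^{\ell}\xi_i\big(\partial_i(u)\partial_{\ell+i}(v)-\partial_{\ell+i}(u)\partial_i(v)\big),\quad u\in\A_g,\ v\in\A_{g'},\eqno(1.2)$$
is a Poisson bracket. We call $\A$ a Poisson algebra {\it of Xu type} if each $\partial_i$ is {\it locally-finite}, that is, if $\A$ is a union of finite-dimensional $\partial_i$-stable subspaces.

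Xu singled out a family of such algebras. In it $\A$ is a semi-group algebra, the pairs $(\partial_i,\partial_{\ell+i})$ belong to seven types, and certain ``distinguishable conditions'' separate the pairs from each other and from $\phi$. Su and Xu [SX] gave an isomorphism theorem for this family over an algebraically closed field. Su [S] classified the underlying Lie algebras for a subfamily with $\phi=0$. For constant $\xi_i$ and pairwise commuting units one meets the Poisson algebras $\mathcal{B}(V,\omega,G)$ of Tauvel and Yu [TY], who determined when they are simple. Their associative counterparts go back to McConnell [M].

The purpose of this paper is to treat {\it every} central simple Poisson algebra of Xu type. Let $\R$ be the span of the units. We show that, apart from $\R$, a complete system of invariants consists of two finite-dimensional spaces $U^\circ\subset U$ of derivations of $\R$, a skew-symmetric form $\psi^\circ$ on $U^\circ$, a tensor $\mathbf{b}$ and an integer $k$ (Theorem 3.1). We determine which systems occur (Theorem 3.3). The criterion remains valid for algebras that become semi-group algebras only after a field extension (Theorem 4.1). The tensor $\mathbf{b}$ vanishes on Xu's family, but not in general. Even for that family the answer differs from [SX, Theorem 3.1], which misses some isomorphisms (Example 4.2); for the subfamily considered in [S], they do appear in [S, Theorem 3.6]. Our references to [SX] are to its arXiv version. We take from [SX] the idea of studying the centralizer and the normalizer of $\R$.

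The ground field $\F$ has characteristic $0$ and is arbitrary unless stated otherwise. We write $\N$ for the set of nonnegative integers. Isomorphisms of Poisson algebras preserve both operations.

In Section 2 we find the structure of the algebras and bring them to normalized forms. The isomorphism classes are determined in Section 3. Section 4 deals with descent to the ground field and with examples.

\section{Normalized Forms}

Let $\Ga$ be a torsion-free abelian group and $V$ a finite-dimensional vector space. Denote by $\R=\F[\Ga]$ the group algebra, with basis $\{x^\al\mid\al\in\Ga\}$, and set
$$\A=\F[\Ga,V]=\R\otimes\mathrm{Sym}(V),\qquad W=(\F\otimes_\Z\Ga)\oplus V.$$
For a subgroup $\Delta\subset\Ga$ and a subspace $M\subset\A$, the notation $\F[\Delta,M]$ for the subalgebra they generate includes the assertion that a basis of $M$ is algebraically independent over $\F[\Delta]$. Since $\Ga$ can be ordered, the units of $\A$ are the nonzero multiples of the $x^\al$.

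A form $d\in W^*$ defines a derivation of $\A$ by $x^\al\mapsto d(\al)x^\al$ and $v\mapsto d(v)1$. We call these derivations {\it invariant}. They commute, and $d-d(\al)$ is locally nilpotent on $x^\al\mathrm{Sym}(V)$. Hence the common kernel in $\A$ of a set $B\subset W^*$ is
$$\F[\Ga\cap B^\perp,V\cap B^\perp].\eqno(2.1)$$

Take a finite subset $\Si\subset\Ga$, a skew-symmetric form $\omega$ on $W$, and forms $e_\si,h_\si\in W^*$ for $\si\in\Si$, such that
$$\omega(\tau,W)=0,\quad e_\si(\tau)=\delta_{\si\tau},\quad h_\si(\tau)=0,\quad h_\si\neq0\qquad\mbox{for }\si,\tau\in\Si.\eqno(2.2)$$
Write $(e\wedge h)(w,w')=e(w)h(w')-h(w)e(w')$, and put
$$\pi=\omega+\sum_{\si\in\Si}x^\si e_\si\wedge h_\si:\ W\times W\to\R.\eqno(2.3)$$
We denote by $\PP(\Ga,V,\pi)$ the algebra $\A$ with the skew-symmetric biderivation determined by
$$[x^\al,x^\be]=\pi(\al,\be)x^{\al+\be},\quad[v,x^\be]=\pi(v,\be)x^\be,\quad[v,v']=\pi(v,v')\eqno(2.4)$$
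for $\al,\be\in\Ga$ and $v,v'\in V$. It is a Poisson algebra of Xu type. Indeed, let $\phi$ be $\omega|_{\Ga\times\Ga}$, extended by zero on $V$, and let $G$ be the quotient of $\Ga$ by the radical of $\phi$. The form $\omega-\phi$ has finite rank and contains $\Si$ in its radical. So it is a finite sum of forms $d\wedge d'$ with $d(\Si)=d'(\Si)=0$.
\psp

{\bf Theorem 2.1}. {\it If $\F$ is algebraically closed, then every central simple Poisson algebra $\A$ of Xu type is of the form $\PP(\Ga,V,\pi)$.}
\psp

{\it Proof}. The associative structure is essentially given by the classification of derivation-simple algebras in [SXZ]; we include the argument. Let $D$ be spanned by the $\partial_i$ and the derivations which act on $\A_g$ by $\mu(g)$, where $\mu\in\Hom(G,\F)$. Since $\ad\A\subset\A D$, there is no proper nonzero $D$-stable ideal, and the common kernel of $D$ is $\F$.

Decompose $\A=\bigoplus_{\al\in\Ga}\A(\al)$ into nonzero generalized weight spaces of $D$, where $\Ga\subset D^*$. A weight vector generates a $D$-stable ideal, so it is a unit, and it is determined by its weight up to a scalar. Thus $\Ga$ is a group. As $\F^\times$ is divisible, we can choose weight vectors with $x^\al x^\be=x^{\al+\be}$. Moreover $\A(\al)=x^\al\A(0)\subset\A_{g(\al)}$ for a homomorphism $g:\Ga\to G$.

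Write $\{a\in\A\mid D(a)\subset\F\}=\F\oplus V$. Then $V\subset\A(0)$ and $\dim V\le2\ell$. Choose a basis $\{v_j\}$ of $V$ and $d_i\in D$ with $d_i(v_j)=\delta_{ij}$. By Taylor's formula, $\A(0)$ is a polynomial ring in the $v_j$ over the common kernel $B$ of the $d_i$ in $\A(0)$. The action of $D$ on $B$ is locally nilpotent. If $B\ne\F$, there is therefore $a\in B\setminus\F$ with $D(a)\subset\F$, contrary to $B\cap(\F\oplus V)=\F$. Hence $\A=\F[\Ga,V]$, and $D$ consists of invariant derivations.

By (1.1) and (1.2), $\xi_i\A$ is a Poisson ideal. Omitting zero terms, we get $\xi_i=c_ix^{\si_i}$ with $c_i\in\F^\times$. Put $\pi_i=c_i\partial_i\wedge\partial_{\ell+i}$. Let $\omega$ be the sum of $\phi(g(\cdot),g(\cdot))$ and the $\pi_i$ with $\si_i=0$. If $\si_i\ne0$, then $\si_i$ lies in the radicals of $\omega$ and of the $\pi_j$ with $j\neq i$. Since $\xi_i$ is not central, $h_{\si_i}=\pi_i(\si_i,\cdot)$ is nonzero. Take $e_{\si_i}\in\F\partial_i+\F\partial_{\ell+i}$ with $e_{\si_i}(\si_i)=1$. Then $\pi_i=e_{\si_i}\wedge h_{\si_i}$, and (2.2) holds.$\qquad\Box$
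\psp

Now let $\A=\PP(\Ga,V,\pi)$ over any $\F$. Put $z_\si=x^{-\si}$ for $\si\in\Ga$. For $T\subset\Si$, $\si\in\Si$ and $w\in W$, set
$$Z_T=\Span\{z_\tau\mid\tau\in T\},\qquad L=V\oplus Z_\Si,$$
$$\partial_\si=-x^\si e_\si,\qquad Y_w=\omega(w,\cdot)+\sum_{\si\in\Si}h_\si(w)\partial_\si.$$
The derivations $\partial_\si,h_\si,Y_w$ all commute, and $\partial_\si(z_\tau)=\delta_{\si\tau}$. By (2.4),
$$\ad z_\si=-h_\si,\quad x^{-\al}\ad x^\al=Y_\al+\sum_{\si}e_\si(\al)x^\si h_\si,\quad\ad v=Y_v+\sum_\si e_\si(v)x^\si h_\si.\eqno(2.5)$$
Let $\hh$ be the span of the $h_\si$ and all the $Y_w$, and let $\hh_0$ be the span of the $h_\si$ and the $Y_\al$ with $\al\in\Ga$. By (2.5), the common kernel of $\hh$ is the center of $\A$, and that of $\hh_0$ is the centralizer $\CC$ of $\R$ in $\A$.
\psp

{\bf Lemma 2.2}. {\it Let $B$ be a subspace of $\hh$ and $T=\{\si\in\Si\mid B(z_\si)\neq0\}$. Let $\Ga_T\subset\Ga$ and $V_T\subset V$ be the common kernels of the forms $e_\si$, $\si\in T$. Then $B$ acts on $\F[\Ga_T,V_T\oplus Z_T]$ by invariant derivations of that algebra, and that algebra contains the common kernel of $B$ in $\A$.}
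\psp

{\it Proof}. Each $Y\in B$ equals $d+\sum_{\si\in T}Y(z_\si)\partial_\si$ with $d\in W^*$, $d(\Si)=0$ and $Y(z_\si)\in\F$. This gives the first assertion.

Fix $\si\in T$, and give $x^\al\mathrm{Sym}(V)$ the {\it $\si$-degree} $e_\si(\al)\in\F$. Choose $Y\in B$ with $Y(z_\si)=1$. Then $\partial_\si$ has degree $1$ and $Y-\partial_\si$ has degree $0$. Suppose $Y(a)=0$ and $a\neq0$. There is a degree $\lambda$ for which the homogeneous components satisfy $a_\lambda\ne0=a_{\lambda+1}$, and then $\partial_\si(a_\lambda)=0$. So $\partial_\si(a)$ has fewer nonzero components than $a$, and it is again killed by $Y$. By induction, a power of $\partial_\si$ kills $a$. By Taylor's formula and (2.1), the elements killed by a power of each $\partial_\si$, $\si\in T$, are the polynomials in the $z_\si$, $\si\in T$, over $\F[\Ga_T,V_T]$.$\qquad\Box$
\psp

{\bf Theorem 2.3}. {\it The following are equivalent for $\A=\PP(\Ga,V,\pi)$: (a) $\A$ is central simple; (b) its center is $\F$; (c) no $x^\gamma$ with $\gamma\neq0$, and no nonzero element of $L$, is central.}
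\psp

{\it Proof}. Lemma 2.2 with $B=\hh$ and (2.1) show that (b) and (c) are equivalent. Assume (b). Then the $h_\si$ are linearly independent. So $\hh$ induces all the partial derivatives on $\mathcal{T}=\F[z_\si^{\pm1}\mid\si\in\Si]$, and $\mathcal T$ has no proper nonzero $\hh$-stable ideal.

Let $I\neq0$ be a Poisson ideal. It is $\hh$-stable by (2.5). Fix a basis $v_1,\dots,v_n$ of $V$. Then $\A$ is the direct sum of the spaces $\mathcal{T}x^\al v^i$, indexed by $(\al,i)\in(\Ga/\Z\Si)\times\N^n$. Among the finite index sets that are closed under lowering the entries of $i$ and support a nonzero element of $I$, choose one, $\Omega$, of least size. After multiplying by a unit, we may assume that $(0,i)\in\Omega$ for some $i$; take $i$ maximal. The coefficients of $v^i$ in the elements of $I$ supported on $\Omega$ form a nonzero $\hh$-stable ideal of $\mathcal T$. Hence one such element $f$ has coefficient $1$. Then $\hh(f)\subset I$ is supported on $\Omega\setminus\{(0,i)\}$, so it is zero. Thus $f$ is a nonzero scalar and $I=\A$.$\qquad\Box$
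\psp

In particular, the algebras of [SX] are central simple in our sense, by [SX, (2.29)].

We next introduce some objects attached to $\R$. A bar denotes the restriction of a form to $\Ga$. Put
$$\Si_1=\{\si\in\Si\mid\bar h_\si\ne0\},\qquad\Si_0=\Si\setminus\Si_1,$$
$$\Ga_c=\{\gamma\in\Ga\mid x^\gamma\in\CC\},\qquad Z_c=Z_{\Si_1}\cap\CC,\qquad\CC_0=\CC\cap\R.$$
Note that $\Si_0\subset\Ga_c$, and that $\bar e_\si,\bar h_\si$ vanish on $\Ga_c$ for $\si\in\Si_1$. Lemma 2.2 with $B=\hh_0$ has $T=\Si_1$. With (2.1) it gives
$$\CC=\F[\Ga_c,\ \CC\cap(V\oplus Z_{\Si_1})],\qquad\CC_0=\F[\Ga_c,Z_c]\subset\R^\flat:=\F[\Ga_{\Si_1},Z_{\Si_1}].\eqno(2.6)$$
Moreover,
$$\mbox{the sum}\quad\R^\flat+\sum_{\si\in\Si_1}x^\si\CC_0\quad\mbox{is direct}.\eqno(2.7)$$
To see this, multiply a relation by $z_\si$ and put $z_\si=0$. This substitution is injective on $\CC_0$ because $z_\si\notin Z_c$.

Let $\D$ be the space of derivations of $\R$ of the form
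$$\delta=\mu+\sum_{\si\in\Si_1}x^\si(a_\si\bar h_\si-c_\si\bar e_\si),\qquad\mu\in\Hom(\Ga,\F),\ \ \mu(\Si_1)=0,\ \ a_\si,c_\si\in\F.\eqno(2.8)$$
Here $\delta(z_\si)=c_\si$ for $\si\in\Si_1$. For $\gamma\in\Ga_c$ we have $\delta(x^\gamma)=\mu(\gamma)x^\gamma$, and we write $\delta(\gamma)$ for $\mu(\gamma)$. Define
$$\kappa(\delta,\delta')=\sum_{\si\in\Si_1}x^\si(a_\si c'_\si-c_\si a'_\si).\eqno(2.9)$$
By (2.7), $\CC_0\D\cong\CC_0\otimes\D$. We extend $\kappa$ to this module $\CC_0$-bilinearly.

The bracket of $\R$ determines $\Si_1$ and the forms $\bar e_\si\wedge\bar h_\si$. Neither $\D$ nor $\kappa$ changes if a multiple of $\bar h_\si$ is added to $\bar e_\si$, or if the $x^\al$ are rescaled by a character of $\Ga$. So {\it $\D$ and $\kappa$ depend only on the Poisson algebra $\R$}. For $a\in\A$ with $[a,\R]\subset\R$, we write $\rho(a)=(\ad a)|_\R$.

A {\it normalized form} of $\A$ consists of a finite-dimensional subspace $E\subset\A$ with $[E,\R]\subset\R$, a skew-symmetric form $\psi:E\times E\to\F$, a linear map $\rho_0:E\to\D$ with image $U$ and kernel $K$, a finite set $S\subset\Ga_c$, and elements $b_\si\in\D$ for $\si\in S$, subject to three conditions.
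\begin{enumerate}
\item[(N1)] The map $U\to\F^S$, $\delta\mapsto(\delta(\si))_{\si\in S}$, is onto. We have $\bar h_\tau\in U$ for $\tau\in\Si_1$, while $b_\si\notin U$ and $b_\si(S)=0$ for $\si\in S$.
\item[(N2)] For $u,v\in E$,
$$\rho(u)=\rho_0(u)+\sum_{\si\in S}\rho_0(u)(z_\si)\,b_\si,\qquad[u,v]=\psi(u,v)+\kappa(\rho(u),\rho(v)).$$
\item[(N3)] $\CC=\F[\Ga_c,K]$, and $\A$ is the polynomial ring over $\R$ in a basis of a complement of $E\cap\R$ in $E$.
\end{enumerate}

{\bf Theorem 2.4}. {\it Every central simple $\PP(\Ga,V,\pi)$ has a normalized form.}
\psp

{\it Proof}. In this proof $\si$ and $\tau$ run over $\Si_0$. For $u,v\in L$, let $\dot u$ be the $V$-component of $u$, and let $\langle u,v\rangle$ be the coefficient of $x^0$ in $[u,v]\in\R$. By (2.4) and (2.5),
$$[u,z_\si]=h_\si(\dot u),\qquad\rho(u)+\sum_\si h_\si(\dot u)x^\si\bar e_\si\in\D,\eqno(2.10)$$
$$[u,v]=\langle u,v\rangle+\kappa(\rho(u),\rho(v))+\sum_\si x^\si(e_\si\wedge h_\si)(\dot u,\dot v).\eqno(2.11)$$
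Here $\bar e_\si\in\D$ and $\kappa(\bar e_\si,\cdot)=0$. Put $L_0=\{u\in L\mid[u,Z_{\Si_0}]=0\}$.

The $h_\si$ are linearly independent and vanish on $\Ga$. So there are $t_\si\in L$ with $[t_\si,z_\tau]=\delta_{\si\tau}$. (This is the only use of central simplicity in the proof.) By (2.10),
$$\rho(t_\si)=b_\si-x^\si\bar e_\si\qquad\mbox{with }b_\si\in\D,\ b_\si(\Si_0)=0.$$
Subtracting elements of $L_0$ from the $t_\si$, we arrange that $b_\si=0$ whenever $b_\si\in\rho(L_0)$. Adding $\frac12\sum_\tau\langle t_\si,t_\tau\rangle z_\tau$ to $t_\si$, we also arrange that $\langle t_\si,t_\tau\rangle=0$. Let $E_0$ be the orthogonal complement in $L$ of all the $t_\si$ and $z_\si$. Then $L_0=E_0\oplus Z_{\Si_0}$. Set
$$s_\si=z_\si t_\si-\sum_\tau e_\si(\dot t_\tau)z_\tau,\qquad E=E_0\oplus\bigoplus_\si\F s_\si,\qquad S=\{\si\mid b_\si\ne0\},$$
and for $u,v\in E_0$ define
$$\begin{array}{c}\rho_0(u)=\rho(u),\qquad\rho_0(s_\si)=-\bar e_\si,\\[2pt] \psi(u,v)=\langle u,v\rangle,\qquad\psi(u,s_\si)=e_\si(\dot u),\qquad\psi(s_\si,s_\tau)=0.\end{array}\eqno(2.12)$$
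The elements of $U$ that vanish on $\Si_0$ are those of $\rho(L_0)$, and $Z_{\Si_1}\subset L_0$. This gives (N1), and also $K=\CC\cap E_0$.

Condition (N2) follows from (2.10) and (2.11). For the bracket of $s_\si$ and $s_\tau$ with $\si\ne\tau$, note that
$$[z_\si t_\si,z_\tau t_\tau]=\kappa(\rho(s_\si),\rho(s_\tau))+e_\tau(\dot t_\si)z_\si-e_\si(\dot t_\tau)z_\tau;$$
the sums in the definition of $s_\si$ and $s_\tau$ cancel the last two terms.

Finally, $K$ and $\CC\cap(V\oplus Z_{\Si_1})$ are both complements of $Z_{\Si_0}\subset\F[\Ga_c]$ in $\CC\cap L$. So (2.6) gives the first part of (N3). The second part holds because $L/Z_\Si\cong V$ and the $z_\si$ are units.$\qquad\Box$
\psp

{\bf Lemma 2.5}. {\it Given a normalized form, let $\si\in S$ and $w\in E$ with $\rho_0(w)(S)=0$. There is a normalized form in which $b_\si$ is replaced by $b_\si+\rho_0(w)$, the set $S$ and the other $b_\tau$ are unchanged, and $(E,\psi,\rho_0)$ is replaced by an isomorphic triple.}
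\psp

{\it Proof}. Write $[u,z_\si]=a(u)z_\si$ for $u\in E$. The form $a\in E^*$ vanishes on $w$, on $K$ and on $E\cap\R$. Put
$$u^*=u+z_\si\big(a(u)w+\psi(u,w)\big).$$
Then $\rho(u^*)=\rho(u)+a(u)z_\si\rho_0(w)$, as required. Since $[w,z_\si]=0$, (N2) gives
\begin{align*}
[u^*,v^*]-\kappa(\rho(u^*),\rho(v^*))&=\psi(u,v)+z_\si\big(a(u)a(v)w+a(u)\psi(v,w)+a(v)\psi(u,w)\big)\\
&\qquad-z_\si\big(a(v)a(u)w+a(v)\psi(u,w)+a(u)\psi(v,w)\big)\\
&=\psi(u,v).
\end{align*}
On $K$ and on $E\cap\R$, the map $u\mapsto u^*$ only adds multiples of $z_\si\in\F[\Ga_c]$. If $u^*=0$, then $\rho(u^*)=0$, so $u\in K$, and $u=0$ by (N3). Modulo $\R$ the map is a unipotent $\R$-linear substitution of the variables. Hence its image satisfies (N3).$\qquad\Box$

\section{Isomorphism Classes}

Let $\A=\PP(\Ga,V,\pi)$ be central simple, and fix a normalized form. Orthogonal complements in $E$ refer to $\psi$. An element of $K\cap E^\perp$ is central, hence a scalar, and so (N3) gives
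$$K\cap E^\perp=0.\eqno(3.1)$$
Put $K_0=K\cap K^\perp$, and define
$$U^\circ=\rho_0(K^\perp),\qquad\psi^\circ(\rho_0(u),\rho_0(v))=\psi(u,v)\quad\mbox{for }u,v\in K^\perp,\eqno(3.2)$$
$$k=\tfrac12\dim(K/K_0),\qquad\mathbf{b}=\sum_{\si\in S}z_\si\otimes(b_\si+U)\in\CC_0\otimes(\D/U).\eqno(3.3)$$
We write
$$\Inv(\A)=(U,U^\circ,\psi^\circ,\mathbf{b},k).$$
By the proof of Theorem 2.4, this system is computed from $\pi$ by linear algebra.

Let $\A'=\PP(\Ga',V',\pi')$ be a second central simple algebra with a normalized form. Its ingredients will carry a prime. Any isomorphism $\A\to\A'$ maps units to units, and hence $\R$ onto $\R'$. By (2.4), the isomorphisms $\R\to\R'$ are the maps $x^\al\mapsto\chi(\al){x'}^{\iota\al}$, where $\chi\in\Hom(\Ga,\F^\times)$ and $\iota:\Ga\to\Ga'$ is a group isomorphism such that $\iota(\Si_1)=\Si_1'$ and
$$\omega'(\iota\al,\iota\be)=\omega(\al,\be),\qquad(e'_{\iota\si}\wedge h'_{\iota\si})(\iota\al,\iota\be)=\chi(\si)(e_\si\wedge h_\si)(\al,\be)\eqno(3.4)$$
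for $\al,\be\in\Ga$ and $\si\in\Si_1$. They carry $\D$ to $\D'$ by conjugation.
\psp

{\bf Theorem 3.1}. {\it An isomorphism $\R\to\R'$ extends to an isomorphism $\A\to\A'$ if and only if it carries $\Inv(\A)$ to $\Inv(\A')$. In particular, $\Inv(\A)$ does not depend on the normalized form, and $\A\cong\A'$ if and only if some pair $(\iota,\chi)$ as in (3.4) carries $\Inv(\A)$ to $\Inv(\A')$.}
\psp

We need a fact from linear algebra.
\psp

{\bf Lemma 3.2}. {\it Let $U^\circ\subset U$ be finite-dimensional spaces, $\psi^\circ$ a skew-symmetric form on $U^\circ$, and $k\in\N$. Up to an isometry compatible with $\rho_0$, there is exactly one finite-dimensional space $E$ with a skew-symmetric form $\psi$ and a surjection $\rho_0:E\to U$ that satisfies (3.1) and gives rise to $(U^\circ,\psi^\circ,k)$. Moreover, $K_0^\perp=\rho_0^{-1}(U^\circ)$, and $\psi$ identifies $K_0$ with $(U/U^\circ)^*$.}
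\psp

{\it Proof}. Fix a skew-symmetric extension of $\psi^\circ$ to $U$. An example is $U\oplus(U/U^\circ)^*\oplus\F^{2k}$, with the form composed of this extension, the evaluation pairing of the first two summands, and a symplectic form on the third.

In any example, write $K=K_0\oplus K_1$. Then $K_1$ is symplectic, and $K_0^\perp=K^\perp\oplus K_1=\rho_0^{-1}(U^\circ)$. By (3.1), $K_0\cong(E/K_0^\perp)^*=(U/U^\circ)^*$. Choose a linear section $U\to K_1^\perp$ of $\rho_0$. The pull-back of $\psi$ extends $\psi^\circ$. Adding a linear map $U\to K_0$ to the section changes the pull-back by an arbitrary element of $(U/U^\circ)^*\wedge U^*$, that is, by an arbitrary skew-symmetric form vanishing on $U^\circ\times U^\circ$. So the pull-back can be made equal to the fixed extension.$\qquad\Box$
\psp

{\it Proof of Theorem 3.1}. We identify $\R$ with $\R'$ by the given isomorphism. We may also rescale so that the two monomial bases agree, because (N2) and $\mathbf b$ do not change when $(z_\si,b_\si)$ is replaced by $(cz_\si,c^{-1}b_\si)$.
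\psp

``$\Longleftarrow$'' Suppose $\Inv(\A)=\Inv(\A')$. Then $S=S'$, and $b'_\si-b_\si$ is an element of $U$ vanishing on $S$. By Lemma 2.5 we may assume $b_\si=b'_\si$. Lemma 3.2 gives an isometry $g:E\to E'$ with $\rho'_0g=\rho_0$. By (N2),
$$\rho'(gu)=\rho(u),\qquad[gu,gv]=[u,v]\in\R\qquad\mbox{for }u,v\in E.\eqno(3.5)$$
Let $\theta:\A\to\A'$ be the $\R$-algebra homomorphism that agrees with $g$ on a complement of $E\cap\R$ in $E$. It preserves the bracket by (3.5), and it is injective because $\A$ is simple. For $u\in E\cap\R$, (3.5) shows that $gu-u$ commutes with $\R$ and with $E'$. So $gu-u\in\F$. Thus the image of $\theta$ contains $E'$, and $\theta$ is onto.
\psp

``$\Longrightarrow$'' We may now assume that $\A=\A'$ is one algebra with two normalized forms. We prove in four claims that they give the same invariants. The module
$$\M=\{\rho(a)\mid a\in\A,\ [a,\R]\subset\R\}\cap\CC_0\D$$
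is independent of the normalized form.
\psp

{\bf Claim 1}. $\M=\CC_0\rho(E)$.
\psp

The inclusion $\supset$ is clear. By (N3), we can choose $y_1,\dots,y_n\in E$ such that $\A=\R[y_1,\dots,y_n]$ and $\CC=\CC_0[y_1,\dots,y_m]$ are polynomial rings, for some $m\le n$. All brackets of generators lie in $\R$, so the partial derivatives $d_i=\partial/\partial y_i$ are derivations of the bracket.

Suppose $[a,\R]\subset\R$. Then $d_i(a)\in\CC$ for all $i$. For $j>m$ we get $d_id_j(a)=d_jd_i(a)=0$ for all $i$, whence $d_j(a)\in\CC_0$. The element $a-\sum_{j>m}d_j(a)y_j$ lies in $\R[y_1,\dots,y_m]$ and has all its partial derivatives in $\CC$. Therefore $a\in\R+\CC+\CC_0E$. By (N1) and (N2), $\rho(Z_{\Si_1})\subset\rho(E)$. So it suffices to prove that
$$r\in\R\ \mbox{ and }\ \rho(r)\in\CC_0\D\quad\mbox{imply}\quad r\in\CC_0+\CC_0Z_{\Si_1}.\eqno(3.6)$$

For such $r$ we have $h_\si(r)=[r,z_\si]\in\CC_0$ if $\si\in\Si_1$, and $h_\si(r)=0$ if $\si\in\Si_0$. Hence (2.5) and (2.8) give
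$$\hh_0(r)\subset\CC_0+\sum_{\si\in\Si_1}x^\si\CC_0.\eqno(3.7)$$
Fix $\si\in\Si_1$ and $Y\in\hh_0$ with $Y(z_\si)=1$. The $\si$-degrees on the right of (3.7) belong to $1-\N$. Suppose $r$ has a nonzero component of $\si$-degree $\lambda\notin-\N$. We can choose such a $\lambda$ with $r_{\lambda+1}=0$. Then $Y(r)$ has the nonzero component $-\lambda x^\si r_\lambda$ of degree $\lambda+1\notin1-\N$, a contradiction. Thus $r\in\R^\flat$.

Now $\hh_0(r)\subset\R^\flat$, so $\hh_0(r)\subset\CC_0$ by (2.7) and (3.7). Hence $\hh_0(\hh_0(r))=0$. On $\R^\flat$ the space $\hh_0$ acts by invariant derivations, with common kernel $\F[\Ga_c,Z_c]$. It follows that $r$ lies in $\F[\Ga_c,Z_{\Si_1}]$ and has degree at most one in the variables complementary to $Z_c$. This proves (3.6).
\psp

{\bf Claim 2}. $U=U'$ and $\mathbf{b}=\mathbf{b}'$.
\psp

By Claim 1, (N1) and (N2), an element $\delta\in\CC_0\D$ belongs to $\M$ if and only if
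$$\delta\equiv\sum_{\si\in S}\delta(z_\si)b_\si\pmod{\CC_0U}.$$
The same holds for the primed form. In particular,
$$\{\delta\in U\mid\delta(S)=0\}=\M\cap\D=\{\delta\in U'\mid\delta(S')=0\}.\eqno(3.8)$$
Let $\tau\in S'$ and $b=b'_\tau$. Choose $e\in U'$ with $e(\tau)=1$ and $e(S'\setminus\{\tau\})=0$. Then $e-z_\tau b\in\M$, so
$$e-z_\tau b\equiv\sum_{\si\in S}\big(b(\si)z_\si z_\tau-e(\si)z_\si\big)b_\si\pmod{\CC_0U}.\eqno(3.9)$$

Suppose that $b(\si)\neq0$ for some $\si\in S$. Since $b_\si\notin U$, the monomial $z_\si z_\tau$ must occur elsewhere in (3.9). Thus $\tau=-\si$, or $\tau=\si_1-\si$ with $\si_1\in S\setminus\{\si\}$. By (N1) the set $S$ is linearly independent over $\Z$, so $\tau$ determines $\si$. Hence $b$ vanishes on $S\setminus\{\si\}$, and $b(\tau)=-b(\si)\ne0$. This contradicts $b(S')=0$.

Therefore $b(S)=0$. As $b\notin U'$, (3.8) gives $b\notin U$. Comparing the coefficients of $1$ and of $z_\tau$ in (3.9), we find that $e\in U$, $\tau\in S$ and $b-b_\tau\in U$. With (3.8), this shows $U'\subset U$ and $S'\subset S$. The claim follows by symmetry.
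\psp

By Lemma 2.5 we assume from now on that $b_\si=b'_\si$ for all $\si\in S$. Then
$$u'-u\in\CC\qquad\mbox{whenever }u\in E,\ u'\in E'\mbox{ and }\rho_0(u)=\rho'_0(u').\eqno(3.10)$$
Let $\varepsilon:\CC=\F[\Ga_c,K]\to\F$ be the linear form which takes the coefficient of the monomial $1$. For $u\in K^\perp$, $\gamma\in\Ga_c$ and $f\in\mathrm{Sym}(K)$, (N2) gives
$$[u,x^\gamma f]=\rho_0(u)(\gamma)\,x^\gamma f-\sum_{\si\in S}\rho_0(u)(\si)\,b_\si(\gamma)\,x^{\gamma-\si}f.$$
Since $\rho_0(u)(0)=0$ and $b_\si(\si)=0$, we obtain
$$\varepsilon([u,\CC])=0\qquad\mbox{for }u\in K^\perp.\eqno(3.11)$$

{\bf Claim 3}. $k=k'$ and $U^\circ={U'}^\circ$.
\psp

The center of the Poisson algebra $\CC$ is $\mathcal{B}=\F[\Ga_c,K_0]=\F[\Ga_c,K'_0]$. The transcendence degree of $\CC$ over $\mathcal B$ is $2k=2k'$. Let $u\in K^\perp$, and choose $u'$ as in (3.10). For $s\in K'_0\subset\mathcal B$ we have
$$\psi'(u',s)=[u',s]=[u,s].$$
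This scalar is zero by (3.11). By Lemma 3.2, $\rho_0(u)=\rho'_0(u')\in{U'}^\circ$. The opposite inclusion holds by symmetry.
\psp

{\bf Claim 4}. $\psi^\circ={\psi'}^\circ$.
\psp

Let $u,v\in K^\perp$. By Claim 3 and (3.10), there are $u'=u+c$ and $v'=v+d$ in ${K'}^\perp$, with $c,d\in\CC$, which have the same images in $U$ as $u$ and $v$. The $\kappa$-terms in $[u,v]$ and $[u',v']$ agree, so
$$\psi'(u',v')-\psi(u,v)=[u,d]-[v,c]+[c,d].\eqno(3.12)$$
Let $\{p_i,q_i\}$ be a symplectic basis of a complement of $K_0'$ in $K'$. Then $\CC=\mathcal{B}[p_1,q_1,\dots,p_k,q_k]$, and therefore
$$[c,d]=\sum_i\big([c,p_i][d,q_i]-[c,q_i][d,p_i]\big).$$
Since $u'$ and $v'$ commute with the $p_i$ and $q_i$, we may replace $c$ by $-u$ and $d$ by $-v$ on the right. Moreover, $\ad u$ and $\ad v$ preserve $\CC$, and they commute on it because $[u,v]\in\R$. Hence
$$[c,d]=\Big[u,\sum_ip_i[v,q_i]\Big]-\Big[v,\sum_ip_i[u,q_i]\Big].$$
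So the scalar (3.12) lies in $[u,\CC]+[v,\CC]$, and it vanishes by (3.11). This proves the claim and the theorem.$\qquad\Box$
\psp

It remains to decide which invariants occur. The possible Poisson algebras $\R$ are among the algebras $\PP(\Ga,0,\pi)$, which need not be simple. The objects $\Si_1,\Ga_c,Z_c,\D$ are defined for each of these.
\psp

{\bf Theorem 3.3}. {\it Fix such an algebra $\R$. Let $U^\circ\subset U$ be finite-dimensional subspaces of $\D$, let $\psi^\circ$ be a skew-symmetric form on $U^\circ$, and let $k\in\N$. Let $\mathbf b$ be as in (3.3), with a finite set $S\subset\Ga_c$ and $b_\si\in\D\setminus U$. These are the invariants of a central simple algebra of the form (2.4) that induces the given bracket on $\R$ if and only if the following hold.
\begin{enumerate}
\item[(i)] For $\tau\in\Si_1$ we have $\bar h_\tau\in U^\circ$, and $\psi^\circ(\bar h_\tau,\delta)=\delta(z_\tau)$ for all $\delta\in U^\circ$.
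\item[(ii)] There are $\bar e_\si\in U\cap\Hom(\Ga,\F)$, $\si\in S$, with $\bar e_\si(\si')=\delta_{\si\si'}$ for $\si'\in S$, such that $\psi^\circ$ has rank at most $2k$ on $U^\circ\cap\Span\{\bar e_\si\mid\si\in S\}$.
\item[(iii)] No nonzero $\gamma\in\Ga_c$ is annihilated by $U$ and all the $b_\si$, and no nonzero element of $Z_c$ is annihilated by $U$.
\end{enumerate}}

{\it Proof}. ``$\Longrightarrow$'' Use the normalized form from the proof of Theorem 2.4. For $\tau\in\Si_1$, the $E_0$-component of $z_\tau$ is $\zeta_\tau=z_\tau-\sum_{\si\in S}b_\si(z_\tau)z_\si$. These elements are linearly independent, and (N2) gives
$$\rho_0(\zeta_\tau)=-\bar h_\tau,\qquad\psi(u,\zeta_\tau)=\rho_0(u)(z_\tau)\quad\mbox{for }u\in E.\eqno(3.13)$$
This implies (i). With (3.1) it also implies the second part of (iii). The first part of (iii) says that $x^\gamma$ is not central.

Write $K=K_0\oplus K_1$. A linear combination of the $s_\si$ whose image lies in $U^\circ$ belongs to the orthogonal sum $K^\perp\oplus K_1$. The $s_\si$ are pairwise orthogonal. So on the images of such combinations, $\psi^\circ$ is minus a pull-back of $\psi|_{K_1}$. This gives (ii).

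``$\Longleftarrow$'' Changing the $b_\si$ modulo $U$, we may assume $b_\si(S)=0$. Take $(E,\psi,\rho_0)$ from Lemma 3.2. For $\tau\in\Si_1$, lift $-\bar h_\tau$ to $\zeta_\tau\in K^\perp$. By (i), the second equation of (3.13) holds for $u\in K+K^\perp$. After a correction of $\zeta_\tau$ by an element of $K_0$, it holds for all $u$. The $\zeta_\tau$ are linearly independent by (iii).

Let $P=\Span\{\bar e_\si\mid\si\in S\}$, and lift $P$ linearly to $K_1^\perp$. By (ii), we can add a linear map $P\to K_1$ so that the pull-back of $\psi$ vanishes on $P\cap U^\circ$. As in Lemma 3.2, we can then add a map $P\to K_0$ so that it vanishes on $P$. Thus the $-\bar e_\si$ have pairwise orthogonal lifts $s_\si$.

Let $V_1$ be a complement of the span of the $\zeta_\tau$ in $\{u\in E\mid\rho_0(u)(S)=0\}$. With new symbols $t_\si$, put
$$V=V_1\oplus\bigoplus_{\si\in S}\F t_\si,\qquad\Si=\Si_1\cup S.$$
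Let $v\mapsto\delta_v$ be the linear map $V\to\D$ that equals $\rho_0$ on $V_1$ and sends $t_\si$ to $b_\si$. Extend the forms $\omega,e_\tau,h_\tau$ of $\R$ to $W$ by the requirements
$$\delta_v=\omega(v,\cdot)|_\Ga+\sum_{\tau\in\Si_1}x^\tau\big(e_\tau(v)\bar h_\tau-h_\tau(v)\bar e_\tau\big),\qquad\omega|_{V_1\times V_1}=\psi,\qquad\omega(t_\si,V)=0.$$
For $\si\in S$, let $h_\si$ be the coordinate form of $t_\si$, vanishing on $\Ga$ and $V_1$. Put $e_\si|_\Ga=\bar e_\si$, $e_\si(v)=\psi(v,s_\si)$ for $v\in V_1$, and $e_\si(t_{\si'})=0$.

Then (2.2) holds, with $\Si_0=S$. Apply the construction in the proof of Theorem 2.4 with these $t_\si$. By (2.12) and (3.13), it returns the given $b_\si$ and a triple isomorphic to $(E,\psi,\rho_0)$. A central element of $L$ lies in $E_0$, hence in $K\cap E^\perp=0$. No $x^\gamma$ with $\gamma\ne0$ is central, by (iii). So the algebra is central simple by Theorem 2.3.$\qquad\Box$
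\psp

Thus, for algebraically closed $\F$, Theorems 2.1, 3.1 and 3.3 give a bijection between the isomorphism classes of central simple Poisson algebras of Xu type and those of the systems $(\R,U,U^\circ,\psi^\circ,\mathbf b,k)$ satisfying (i)--(iii).

\section{Descent and Examples}

Let $\A$ be any central simple Poisson algebra of Xu type over $\F$, and let $\KK$ be an algebraic closure of $\F$. Under the multiplications and the operators $\ad u$, the space $\A$ is a simple module with endomorphism ring $\F$. By the density theorem, $\A_\KK=\KK\otimes\A$ is central simple over $\KK$. So Theorem 2.1 applies to it. The span of its units is stable under the Galois group, and hence equals $\KK\otimes\R(\A)$ for a Poisson subalgebra $\R(\A)\subset\A$. This subalgebra is preserved by isomorphisms.
\psp

{\bf Theorem 4.1}. {\it Let $\A$ and $\A'$ be central simple Poisson algebras of Xu type over an arbitrary field of characteristic $0$. An isomorphism $\R(\A)\to\R(\A')$ extends to an isomorphism $\A\to\A'$ if and only if its scalar extension carries $\Inv(\A_\KK)$ to $\Inv(\A'_\KK)$.}
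\psp

{\it Proof}. Necessity follows from Theorem 3.1. For sufficiency we check that our constructions can be made over $\F$.

In the proof of Theorem 2.1 for $\A_\KK$, the space $\KK\oplus V$ is Galois-stable, so we can take $V$ to be defined over $\F$. The nonzero $\si_i$ are linearly independent, so we can choose the monomial basis with $x^{\si_i}=\xi_i\in\A$ for these $i$. Then $z_{\si_i}\in\A$, and $e_{\si_i},h_{\si_i}$ can be taken in $\F\partial_i+\F\partial_{\ell+i}$. The Galois group permutes the lines $\KK x^\al$, so taking the coefficient of $x^0$ is Galois-equivariant. Hence $L$, $\rho|_L$ and $\langle\cdot,\cdot\rangle$ are defined over $\F$. The choices in the proof of Theorem 2.4 are now solutions of linear equations over $\F$. We obtain a normalized form in which $E,\psi,\rho_0,z_\si,b_\si$ are defined over $\F$, and likewise for $\A'$.

Identify $\R(\A)$ with $\R(\A')$. For $\si\in S=S'$, the elements $z_\si$ and $z'_\si$ differ by a factor in $\F^\times$. In the sufficiency proof of Theorem 3.1, the elements $w$ used in Lemma 2.5, the isometry of Lemma 3.2 and the complement of $E\cap\R$ can therefore all be chosen over $\F$. The resulting isomorphism $\A_\KK\to\A'_\KK$ commutes with the Galois group, so it maps $\A$ onto $\A'$.$\qquad\Box$
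\psp

Tensoring with $\mathcal{W}_m$ raises $k$ by $m$ and leaves the other invariants unchanged. Consequently, $\A\otimes\mathcal{W}_m\cong\A'\otimes\mathcal{W}_m$ implies $\A\cong\A'$ for all these algebras.
\psp

{\bf Example 4.2}. Consider Xu's family, in the notation of [SX, Section 2]. Here $\Si=\Si_1=\{\si_p\mid p\in I_{1,3}\}$ and $E=L$, and $K$ is spanned by the $t_q$ with $q\in I_6\cup J_7$. Hence $\mathbf b=0$, $k=\ell_7$, and
$$U^\circ=\Span\{\bar h_{\si_p},\ x^{\si_q}\partial^*_{\bar q},\ \partial^*_r\mid p\in I_{1,3},\ q\in I_1\cup J_3,\ r\in J_4\cup I_5\},$$
$$U=U^\circ\oplus\Span\{\partial^*_r\mid r\in I_6\}.$$
The form $\psi^\circ$ is given by Theorem 3.3(i) and $\psi^\circ(\partial_r^*,\partial^*_{\bar r})=1$ for $r\in I_4$. It vanishes on the remaining pairs of spanning elements.

An isomorphism may thus add a multiple of $\bar h_{\si_p}$ to $\partial^*_r$, which [SX, Theorem 3.1] does not allow. For instance, take $\vec\ell=(0,1,0,0,1,0,0)$, $\Ga_0=0$ and $\phi=0$. In the coordinates $(\al_1,\al_{\bar1},\al_2)$, let
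$$\Ga=\Z^3,\qquad\Ga'=\iota(\Ga),\qquad\iota(a,b,c)=\big(a,\,b,\,c+\tfrac12(b-a)\big).$$
Both groups contain $\si_1=(1,1,0)$, $(0,0,1)$, $(2,0,0)$ and $(0,2,0)$, so both satisfy the conditions of [SX]. We have $[x^\al,t_{\bar2}]=\al_2x^\al$ and $[x^\al,x^{-\si_1}]=(\al_{\bar1}-\al_1)x^\al$. Hence
$$x^\al\mapsto{x'}^{\iota\al},\qquad t_{\bar2}\mapsto t'_{\bar2}-\tfrac12{x'}^{-\si_1}$$
is an isomorphism. The maps allowed in [SX, Theorem 3.1] act separately on $(\al_1,\al_{\bar1})$ and on $\al_2$. None of them takes $\Ga$ onto $\Ga'$, because $(0,1,\frac12)\in\Ga'$ while $(0,0,\frac12)\notin\Ga'$. So the ``only if'' part of that theorem fails as stated. The map $\iota$ is among those of [S, Definition 3.5].
\psp

{\bf Example 4.3}. For $a\in\F$, let $\A^a=\F[z^{\pm1},y^{\pm1},t]$ with
$$[z,y]=0,\qquad[t,z]=1,\qquad[t,y]=(1+az^{-1})y.$$
This has the form (2.4) with $\Si=\Si_0=\{\si\}$ and $z=z_\si$, and it is central simple by Theorem 2.3. Its invariants are
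$$U=U^\circ=\F(z\partial_z+ay\partial_y),\qquad\psi^\circ=0,\qquad\mathbf b=z\otimes(y\partial_y+U),\qquad k=0.$$
As $\mathbf b\ne0$, it is not isomorphic to any member of Xu's family. An isomorphism of the group algebras that preserves $S$ sends $z$ to $cz$ and $y$ to a multiple of $y^\epsilon z^m$, with $\epsilon=\pm1$ and $m\in\Z$. It carries $\Inv(\A^a)$ to $\Inv(\A^{a'})$ exactly when $a=\epsilon a'+m$ and $c=\epsilon$. Thus $\A^a\cong\A^{a'}$ if and only if $a\in\pm a'+\Z$.
\psp

{\bf Example 4.4}. Fix $m\ge1$. For $c\in\F^\times$, consider $\F[x^{\pm1},y^{\pm1}]$ with $[x,y]=cx^{m+1}y$. By (3.4), the parameters $c$ and $c'$ give isomorphic algebras if and only if $c'/c$ or $-c'/c$ is an $m$th power in $\F$. So the character $\chi$, which can be eliminated over an algebraically closed field, is an essential part of the criterion in general.

\vspace{0.7cm}

\noindent{\Large\bf References}

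\begin{description}
\item[{[AA]}] A. Alahmadi and H. Alsulami, Simplicity of Lie algebras of Poisson brackets, arXiv:1905.13571.

\item[{[M]}] J. C. McConnell, Representations of solvable Lie algebras. II. Twisted group rings, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 8} (1975), 157--178.

\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820--835.

\item[{[OZ]}] J. M. Osborn and K. Zhao, Generalized Poisson brackets and Lie algebras of type $H$ in characteristic 0, {\it Math. Z.} {\bf 230} (1999), 107--143.

\item[{[S]}] Y. Su, Poisson brackets and structure of nongraded Hamiltonian Lie algebras related to locally-finite derivations, {\it Canad. J. Math.} {\bf 55} (2003), 856--896; arXiv:math/0304073.

\item[{[SX]}] Y. Su and X. Xu, Central simple Poisson algebras, arXiv:math/0011086.

\item[{[SXZ]}] Y. Su, X. Xu and H. Zhang, Derivation-simple algebras and the structures of Lie algebras of Witt type, {\it J. Algebra} {\bf 233} (2000), 642--662.

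\item[{[TY]}] P. Tauvel and R. W. T. Yu, Alg\`ebres de Poisson et alg\`ebres de Lie r\'esolubles, arXiv:math/0702615.

\item[{[X]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, {\it J. Algebra} {\bf 224} (2000), 23--58.
\end{description}

\end{document}
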